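\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H^2}
\newcommand{\Hl}{\mathcal H^2_{\rm loc}}
\newcommand{\Df}{\mathfrak D}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{\Delta C}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[BSDEs with jumps: the exact weight]{Existence and uniqueness for BSDEs with jumps:\\ the exact weight and the exact range of parameters}
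\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of validity of the wellposedness theorem of Papapantoleon, Possama\"i and Saplaouras for multidimensional BSDEs with a stochastic Lipschitz generator, a random horizon and a discontinuous integrator. If $\Phi$ bounds the weighted jumps of the integrator and $\beta$ is the exponent in the norms, its conclusion holds if and only if $\Phi<1$ and $\beta>\max\{2,\Phi^{-1}\log(\Phi+(1-\Phi)^{-1})\}$. We deduce this from a theorem which needs no uniform bound on the jumps and no smallness of the Lipschitz coefficient in $Y_s$. That theorem holds at an explicit critical weight, which is optimal for every deterministic choice of the integrator and of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz theory of backward stochastic differential equations (BSDEs) goes back to Pardoux and Peng \cite{PP}. When the horizon or the Lipschitz coefficients are unbounded, square integrability of the data is no longer enough, and one works in weighted spaces. This was done by Darling and Pardoux \cite{DP} for random horizons, and by El Karoui and Huang \cite{EH} for random coefficients and general martingales. In these works the generator is integrated against a continuous process.

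To cover discrete and continuous time together, one allows a predictable integrator $C$ with jumps and considers
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Y_{s-},Z_s,U_s)\,\ud C_s-\int_t^TZ_s\,\ud X^\circ_s-\int_t^T\!\!\int U_s(x)\,\widetilde\mu^\natural(\ud s,\ud x)-\int_t^T\ud N_s .
\end{equation}
Cohen and Elliott \cite{CE} treated deterministic integrators, and Bandini \cite{B} treated equations driven by a random measure. Confortola, Fuhrman and Jacod \cite{CFJ} showed that one large jump of $C$ can destroy wellposedness.

Papapantoleon, Possama\"i and Saplaouras \cite[Theorem 3.5]{PPS} gave a general result for generators that do not depend on $Y_{s-}$. They combine the Lipschitz coefficients into one process $\alpha^2$, put $A=\alpha^2\cdot C$, assume $\Delta A\le\Phi$, and use the weight $\e^{\beta A}$. Their hypothesis forces $\Phi<1/(18\e)$ and $\beta>90$, and they ask for the optimal $\Phi$. Possama\"i and Rodrigues \cite{PR} reached $\Phi<1$, with the weight $\Ec(\beta A)$ and $\beta$ large enough. Related estimates were obtained independently in \cite{PST}. The result of \cite{PR} is the one used in current work such as \cite{PRS}.

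Two questions remain: which weight is needed, and which coefficients have to be small compared with the jumps of $C$. We answer both. Let $r,\bar r,\theta$ be the squared Lipschitz coefficients of $f$ in $Y_s$, in $Y_{s-}$ and in $(Z,U)$.
\begin{itemize}
\item Theorem \ref{main} gives wellposedness under the pointwise conditions $\theta\DC<1$ and $\bar r(\DC)^2<1$. They need not hold uniformly, and neither can be weakened. There is no smallness condition on $r$.
\item The theorem uses an explicit weight $W$, with no margin, and the resulting estimate has constant one. For all deterministic $C,r,\bar r,\theta$, this estimate is attained, and uniqueness fails for weights of smaller order (Proposition \ref{sharp}).
\item Theorem \ref{range} identifies all pairs $(\Phi,\beta)$ for which the conclusion of \cite[Theorem 3.5]{PPS} holds, boundary cases included, for both $\e^{\beta A}$ and $\Ec(\beta A)$.
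\item For predictable generators that do not depend on $Y_s$, the condition on $\theta$ disappears, and we again find the optimal weight (Theorem \ref{pred}).
\end{itemize}

Section \ref{s2} contains the setting and an energy identity. Section \ref{s3} contains the statements, the counterexamples and the proofs. Section \ref{s4} gives applications, and the appendix proves an elementary lemma.

\subsection*{Notation}
We write $H\cdot S$ for integrals, $\int_s^t$ for $\int_{(s,t]}$, $\Ec$ for the stochastic exponential and $C^c$ for the continuous part of $C$. For an $\mathbb R^d$-valued martingale $M$, the symbols $\langle M\rangle$ and $[M]$ denote the traces of its brackets. A non-decreasing process is \emph{finite} if it is a.s.\ finite at all finite times. We use $0/0=0\cdot\infty=0$. We write $\ud S\doteq\ud S'$ if $S-S'$ is a local martingale, and $\ud S\succeq\ud S'$ if $S-S'$ is a local martingale plus an adapted non-decreasing process, in both cases up to its initial value.

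\section{Preliminaries}\label{s2}

\subsection{The stochastic basis and stochastic integrals}
The setting is that of \cite{PPS}. We fix a complete stochastic basis $(\Omega,\G,\mathbb G,\mathbb P)$, with $\G_\infty=\bigvee_t\G_t$, and a stopping time $T\le\infty$. All processes are stopped at $T$, and values at infinity are limits.

We are given finite-dimensional square-integrable martingales $X^\circ$ and $X^\natural$. The second is purely discontinuous, with jump measure $\mu^\natural$, and $M_{\mu^\natural}[\Delta X^\circ|\widetilde{\mathcal P}]=0$ in the notation of \cite{JS}. The process $C$ is predictable, non-decreasing, c\`adl\`ag and null at $0$. The matrix bracket of $X^\circ$ is $cc^\top\cdot C$, and the compensator of $\mu^\natural$ is $K_t(\ud x)\ud C_t$. With $\hat u_t=\DC_t\int u\,\ud K_t$, put
\[
\tn{u}_t^2:=\int|u-\hat u_t|^2\ud K_t+\Big(1-\DC_t\int\ud K_t\Big)\DC_t\Big|\int u\,\ud K_t\Big|^2 .
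\]
Let $\Hc$ be the space of $\mathbb R^d$-valued square-integrable martingales null at $0$. By \cite[Section 2]{PPS}, every $M\in\Hc$ has a unique decomposition
\[
M=Z\cdot X^\circ+U\star\widetilde\mu^\natural+N,\qquad\langle N,X^\circ\rangle=0,\quad M_{\mu^\natural}[\Delta N|\widetilde{\mathcal P}]=0,
\]
and $\ud\langle M\rangle=(\|Zc\|^2+\tn U^2)\ud C+\ud\langle N\rangle$. This extends to $\Hl$ by stopping. We identify $M$ with $(Z,U,N)$ and put $\tn M_t^2:=\|Z_tc_t\|^2+\tn{U_t}_t^2$, so that
\begin{equation}\label{dom}
\tn M^2\ud C\le\ud\langle M\rangle .
\end{equation}

\subsection{Weights and spaces}
A \emph{weight} is a process $V=\Ec(v\cdot C)$, where $v\ge0$ is predictable and $v\cdot C$ is finite. It is predictable and c\`adl\`ag, hence locally bounded, and $1+v\cdot C\le V\le\e^{v\cdot C}$.

Let $\xi$ be $\G_T$-measurable with $\E[V_T|\xi|^2]<\infty$. In particular, $\xi=0$ on $\{V_T=\infty\}$. We denote by $\Df(V,\xi)$ the set of adapted c\`adl\`ag processes $Y$ such that
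\[
V|Y|^2\text{ is of class (D)},\qquad\lim_{t\to\infty}V_t|Y_t-\xi|^2=0\quad\text{a.s.}
\]
On $\{T<\infty\}$ the second condition just says $Y_T=\xi$. It always implies $V_t|Y_t|^2\to V_T|\xi|^2$.

Given $A=\alpha^2\cdot C$ and $\beta>0$, let $w^\beta$ be either $\e^{\beta A}$ or $\Ec(\beta A)$. Then $w^\beta/w^\beta_-=\varphi(\beta\Delta A)$, with $\varphi(x)=\e^x$ or $\varphi(x)=1+x$ respectively. Put
\begin{align*}
\|(Y,M)\|_\beta^2&:=\E\int_0^Tw^\beta\big(|Y|^2\ud A+\ud\langle M\rangle\big),\\
\|(Y,M)\|_{\star,\beta}^2&:=\E\sup_tw^\beta_t|Y_t|^2+\E\int_0^Tw^\beta\,\ud\langle M\rangle .
\end{align*}
For $w^\beta=\e^{\beta A}$ these are the two norms of \cite{PPS}.

Since $\ud w^\beta\ge\beta w^\beta_-\ud A$, we have $\int_t^T\ud A/w^\beta\le1/(\beta w^\beta_t)$. Hence, as in \cite{PPS}, the Cauchy--Schwarz and Doob inequalities show that $Y_t=\E[\xi+\int_t^Th\,\ud C|\G_t]$ satisfies
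\begin{equation}\label{doob}
\E\sup_tw_t^\beta|Y_t|^2\le8\,\E\Big[w_T^\beta|\xi|^2+\frac1\beta\int_0^Tw^\beta\frac{|h|^2}{\alpha^2}\ud C\Big].
\end{equation}

\subsection{An energy identity}
The next lemma splits each jump of the weight into two factors. One produces a term in $|Y_-|^2$ and the other a term in $|Y|^2$. As a result we never have to estimate one of these by the other.

\begin{lemma}\label{energy}
Let $a,b\ge0$ be predictable, with $b\DC<1$ and $(a+b)\cdot C$ finite. Put
\begin{equation}\label{W}
\kappa:=\frac{a+b}{1-b\DC},\qquad W:=\Ec(\kappa\cdot C),\qquad G:=\frac{W_-}{1-b\DC}.
\end{equation}
Then $W$ is a weight and $W_-\le G\le W=G(1+a\DC)$. If $Y=Y_0-h\cdot C+M$, where $h$ is progressively measurable, $|h|\cdot C$ is finite and $M\in\Hl$, then
\[
\ud(W|Y|^2)\doteq G\Big[\big(a|Y|^2+b|Y_-|^2-2Y^\top h-|h|^2\DC\big)\ud C+\ud\langle M\rangle\Big].
\]
\end{lemma}

\begin{proof}
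On a compact interval, $b\DC>1/2$ only finitely often. So $\kappa\cdot C$ is finite, and the relations between $W$ and $G$ follow from \eqref{W}. It\^o's formula and the identity $Y_-+\Delta M=Y+h\DC$ give
\[
\ud|Y|^2=-(2Y^\top h+|h|^2\DC)\ud C+2Y_-^\top\ud M+\ud[M].
\]
Since $\ud W=G(a+b)\ud C$ and $\DC\,\ud|Y|^2=(|Y|^2-|Y_-|^2)\ud C$, we have
\[
\ud(W|Y|^2)=W\ud|Y|^2+|Y_-|^2\ud W=G\,\ud|Y|^2+G(a|Y|^2+b|Y_-|^2)\ud C .
\]
Finally, $G$ is predictable and locally bounded, and $[M]-\langle M\rangle$ is a local martingale.
\end{proof}

\section{BSDEs driven by stochastically discontinuous martingales}\label{s3}

\subsection{Formulation of the problem}
We write $f(Y,M)$ for the process $f(\cdot,Y,Y_-,Z,U)$, and $f^0:=f(0,0)$. Our assumptions are the following.
\begin{itemize}
\item[\bf(A1)] The $\mathbb R^d$-valued process $f(Y,M)$ is progressively measurable whenever $Y$ is adapted and c\`adl\`ag and $M\in\Hl$. There are predictable $r,\bar r,\theta\ge0$ such that, $\ud C\otimes\ud\mathbb P$-a.e.\ and for all values of the arguments,
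\begin{multline*}
|f(t,y,\bar y,z,u)-f(t,y',\bar y',z',u')|^2\\
\le r_t|y-y'|^2+\bar r_t|\bar y-\bar y'|^2+\theta_t\big(\|(z-z')c_t\|^2+\tn{u-u'}_t^2\big).
\end{multline*}
\item[\bf(A2)] With $\alpha^2:=\max\{\sqrt r,\sqrt{\bar r},\theta\}$, the process $A:=\alpha^2\cdot C$ is finite.
\item[\bf(A3)] $\theta\DC<1$ and $\bar r(\DC)^2<1$.
\end{itemize}
In the notation of \cite{PPS}, $\theta=\theta^\circ\vee\theta^\natural$ and $\bar r=0$.

\begin{definition}
A \emph{local solution} is a pair $(Y,M)$, with $Y$ adapted and $M\in\Hl$, such that $|f(Y,M)|\cdot C$ is finite and $Y=Y_0-f(Y,M)\cdot C+M$. It is a \emph{solution of \eqref{bsde}} if moreover $\int_0^T|f(Y,M)|\ud C<\infty$ and $Y_t\to\xi$ a.s.
\end{definition}

If $T<\infty$ a.s., a local solution with $Y\in\Df(V,\xi)$ is a solution of \eqref{bsde}. On $\{T=\infty\}$, the limit in the definition of $\Df(V,\xi)$ serves as the terminal condition.

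\begin{definition}
The data are \emph{$(\Phi,\beta)$-standard} if (A1) and (A2) hold with $\bar r=0$, if $\Delta A\le\Phi$, and if
\[
\E\Big[w^\beta_T|\xi|^2+\int_0^Tw^\beta\frac{|f^0|^2}{\alpha^2}\ud C\Big]<\infty .
\]
\end{definition}
For $w^\beta=\e^{\beta A}$ these are the standard data of \cite{PPS}.

\subsection{Existence and uniqueness: statement}
Under (A2) and (A3), define
\begin{equation}\label{ell}
\ell:=\theta\vee\frac{r+\bar r}{r\DC+\sqrt{r+\bar r-r\bar r(\DC)^2}},
\end{equation}
and
\begin{equation}\label{ab}
\hat\ell:=\frac{\ell}{1-\ell\DC},\qquad a:=\hat\ell+\frac r\ell,\qquad b:=\frac{\bar r}\ell .
\end{equation}
The \emph{critical weight} is the process $W$ given by \eqref{W}, that is,
\[
W_t=\exp\Big(\int_0^t\Big(\ell+\frac{r+\bar r}{\ell}\Big)\ud C^c\Big)\prod_{s\le t}\frac{(1-\ell_s\DC_s)^{-1}+r_s\DC_s/\ell_s}{1-\bar r_s\DC_s/\ell_s}.
\]
For $0\le x<1$ put $\rho(x):=x+(1-x)^{-1}$. Let $\beta^*(0):=2$ and, for $0<\Phi<1$,
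\[
\beta^*(\Phi):=\begin{cases}\max\big\{2,\ \Phi^{-1}\log\rho(\Phi)\big\}&\text{if }w^\beta=\e^{\beta A},\\[2pt] 1+(1-\Phi)^{-1}&\text{if }w^\beta=\Ec(\beta A).\end{cases}
\]
The function $\beta^*$ is continuous on $[0,1)$ and is at least $2$. The next lemma is proved in the appendix. It shows in particular that $W$ is well defined.

\begin{lemma}\label{const}
{\rm(i)} We have $\ell\DC<1$ and
\begin{equation}\label{slack}
\ell^2\ge r(1-\ell\DC)^2+\bar r,\quad\text{with equality on }\{\ell>\theta\}.
\end{equation}
Moreover, $b\le\ell$ and $(a+b)\cdot C$ is finite.

{\rm(ii)} For $0\le x\le\Phi<1$ we have $\rho(x)\le\varphi(\beta^*(\Phi)x)$.
\end{lemma}

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)}. Let $\eps\ge0$ be predictable with $\eps\cdot C$ finite, and put $V:=W\Ec(\eps\cdot C)$. Suppose that
\[
\zeta:=V_T|\xi|^2+\int_0^TV\frac{|f^0|^2}{\eps}\ud C
\]
is integrable. Then there is exactly one local solution $(Y,M)$ with $Y\in\Df(W,\xi)$. It satisfies $Y\in\Df(V,\xi)$ and
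\begin{equation}\label{est}
V_t|Y_t|^2\le\E\Big[V_T|\xi|^2+\int_t^TV\frac{|f^0|^2}{\eps}\ud C\,\Big|\,\G_t\Big].
\end{equation}
Consequently, for every $p>2$,
\begin{equation}\label{Lp}
\E\sup_tV_t^{p/2}|Y_t|^p\le\Big(\frac p{p-2}\Big)^{p/2}\E\big[\zeta^{p/2}\big].
\end{equation}
\end{theorem}

The process $\eps$ serves only to measure $f^0$. If $f^0=0$ one can take $\eps=0$, and the only integrability hypothesis is $\E[W_T|\xi|^2]<\infty$. If $\eps\cdot C$ is bounded, then so is $V/W$.

\begin{theorem}\label{range}
Fix one of the two families $w^\beta$, and let $\Phi\ge0$ and $\beta>0$. The following are equivalent.
\begin{itemize}
\item[(a)] For all $(\Phi,\beta)$-standard data, \eqref{bsde} has a unique solution with $\|(Y,M)\|_\beta<\infty$.
\item[(b)] For all $(\Phi,\beta)$-standard data, \eqref{bsde} has a unique solution with $\|(Y,M)\|_{\star,\beta}<\infty$.
\item[(c)] $\Phi<1$ and $\beta>\beta^*(\Phi)$.
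\end{itemize}
\end{theorem}

For instance, $\rho(0.7)<\e^{1.4}$. So in the spaces of \cite{PPS} the exact condition is $\beta>2$ for every $\Phi\le0.7$, the same as for a continuous integrator.

\subsection{Comparison with the related literature}

\subsubsection{Counterexamples}
In all the examples $d=1$ and $X^\natural=0$. The first one shows that both parts of (A3) are needed.

\begin{example}\label{onejump}
Let $T=1$ and $C=\delta\mathbf 1_{[1,\infty)}$ with $\delta>0$. Let $X^\circ=\sqrt\delta\,\varsigma\mathbf 1_{[1,\infty)}$, where $\varsigma$ is a fair random sign, and take the filtration generated by $X^\circ$. Then $c=1$, $N=0$, and the equation is $Y_0=\xi+f\delta-Z_1\sqrt\delta\,\varsigma$.

If $\theta\delta\ge1$, then $f=\varsigma z/\sqrt\delta$ satisfies (A1), and the equation becomes $Y_0=\xi$. It has no solution for $\xi=\varsigma$, and every $Z_1$ gives a solution for $\xi=0$. Taking $\delta=\theta=1$ and $r=0$, we see that (a) and (b) fail for all $\Phi\ge1$ and all $\beta$.

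If $\bar r\delta^2\ge1$, take $f=\bar y/\delta$, as in \cite{CFJ}. There is no solution for $\xi=1$, and every $Y_0$ gives a solution for $\xi=0$.
\end{example}

We next show that $W$ cannot be replaced by a smaller functional of the paths of $(C,r,\bar r,\theta)$.

\begin{proposition}\label{sharp}
Let $C,r,\bar r,\theta$ be deterministic functions on $[0,\infty)$ satisfying {\rm(A2)} and {\rm(A3)}. On a suitable stochastic basis there is a linear generator $\phi$, satisfying {\rm(A1)} with these coefficients, with the following properties.
\begin{itemize}
\item[(i)] There is a local solution $(Y^*,M^*)$ with $W|Y^*|^2\equiv1$. Thus \eqref{est} is an equality for every finite horizon $T$, with $\xi=Y^*_T$ and $\eps=0$.
\item[(ii)] Let $\widetilde W$ be a deterministic weight with $\widetilde W_t/W_t\to0$. On an extension of the basis there is an a.s.\ finite horizon for which \eqref{bsde}, with $\xi=0$, has a non-zero solution with $\widetilde W|Y|^2$ bounded.
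\end{itemize}
\end{proposition}

\begin{proof}
(i) The solution will have a deterministic modulus and a sign that flips at a suitable rate. Put $\eta:=W^{-1/2}$ and $\tilde\eta:=\eta/(1-\ell\DC)$, and define $\pi$ by
\[
2\pi\tilde\eta\,\ud C=\ud\eta+\ell\tilde\eta\,\ud C .
\]
Off the jumps of $C$ this gives $2\pi=\ell-(a+b)/2$. At the jumps it gives $1-2\pi\DC=(1-\ell\DC)\sqrt{W/W_-}>0$. In both cases,
\begin{equation}\label{pi}
4\pi(1-\pi\DC)=\frac{\ell^2-r(1-\ell\DC)^2-\bar r}{\ell(1-b\DC)} .
\end{equation}
By \eqref{slack}, $\pi\ge0$ and $\ell\pi=\theta\pi$. Also $2\pi\le\ell$, since $\eta$ is non-increasing.

Let $J$ be a counting process with independent increments and compensator $\pi\cdot C$. It is the sum of a Poisson process with mean $\pi\cdot C^c$ and of independent Bernoulli variables at the jump times of $C$. Put
\[
\sigma:=(-1)^J,\qquad Y^*:=\eta\sigma,\qquad h^*:=\hat\ell Y^*=\ell\tilde\eta\sigma .
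\]
Since $\eta+\ell\tilde\eta\DC=\tilde\eta$ and $\ud\sigma=-2\sigma_-\ud J$,
\[
\ud Y^*+h^*\ud C=\tilde\eta\,\ud\sigma+\sigma_-(\ud\eta+\ell\tilde\eta\,\ud C)=-2\tilde\eta\sigma_-(\ud J-\pi\,\ud C)=:\ud M^* .
\]
The martingale $M^*$ has the deterministic bracket $4\tilde\eta^2\pi(1-\pi\DC)\cdot C$. Let $Z^*:=1+\langle M^*\rangle$ and $X^\circ:=(1/Z^*)\cdot M^*$. Then $X^\circ$ is square-integrable and $M^*=Z^*\cdot X^\circ$.

Now polarize Lemma \ref{energy}, and use $h^*=\hat\ell Y^*$ and $Y^*+h^*\DC=\tilde\eta\sigma$. For every real $Y=Y_0-h\cdot C+M$ we get
\begin{equation}\label{polar}
\ud(WYY^*)\doteq G\Big(\frac{rYY^*+\bar rY_-Y^*_-}{\ell}+c^2ZZ^*-\tilde\eta\sigma h\Big)\ud C .
\end{equation}
For $(Y,h,M)=(Y^*,h^*,M^*)$ the left side is zero and the right side is deterministic, so the right side vanishes too. Multiplying by $\ell$ and using $\ell\pi=\theta\pi$ gives
\begin{equation}\label{pyth}
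(h^*)^2=r(Y^*)^2+\bar r(Y^*_-)^2+\theta(cZ^*)^2 .
\end{equation}
Define
\begin{equation}\label{phi}
\phi(t,y,\bar y,z):=\big(r_tY^*_ty+\bar r_tY^*_{t-}\bar y+\theta_tc_t^2Z^*_tz\big)/h^*_t .
\end{equation}
By \eqref{pyth}, $\phi(Y^*,M^*)=h^*$. By \eqref{pyth} and the Cauchy--Schwarz inequality, $\phi$ satisfies (A1).

(ii) Choose a continuous non-increasing function $F>0$ with $F_0=1$ and $F_\infty=0$, decaying slowly enough that $\widetilde W/(WF^2)$ is bounded. Let $T$ be independent of $J$, with $\mathbb P(T>t)=F_t$, and enlarge the filtration progressively by $T$. Then $L_t:=\mathbf 1_{\{t<T\}}/F_t$ is a martingale of finite variation. As the law of $T$ has no atoms, $L$ has no jump in common with $J$ or $C$. So $Y:=LY^*$ satisfies
\[
\ud Y=-L_-h^*\ud C+L_-Z^*\ud X^\circ+\ud N,\qquad N:=Y^*_-\cdot L,\qquad\langle N,X^\circ\rangle=0 .
\]
We have $L=L_-$, $\ud C\otimes\ud\mathbb P$-a.e., so linearity gives $L_-h^*=\phi(\cdot,Y,Y_-,L_-Z^*)$. Finally $Y_0=1$, $Y_T=0$ and $\widetilde W|Y|^2\le\widetilde W/(WF^2)$.
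\end{proof}

\begin{example}[Failure for $\beta\le\beta^*(\Phi)$]\label{below}
Let $\Phi<1$ and write $\beta^*=\beta^*(\Phi)$. Take $r=\theta=1$ and $\bar r=0$. Take $C_t=t$ if $\beta^*=2$, and $C_t=\Phi\lfloor t/\Phi\rfloor$ otherwise. Then $\ell=1$, $A=C$, $\Delta A\le\Phi$ and $W=w^{\beta^*}$. We use the construction above with $F_t=1/(1+t)$.

\emph{If $\beta<\beta^*$, uniqueness fails.} Consider $Y=LY^*$. By \eqref{pyth}, the quantities $|Y_t|^2$ and $|L_{t-}Z^*_tc_t|^2$ are at most a constant times $(1+t)^2/W_t$. Also $\ud\langle N\rangle_t\le(1+t)W_{t-}^{-1}\ud t$. Since $w^\beta/W$ decays exponentially, both norms of this non-zero solution are finite. The zero process is a second solution.

\emph{If $\beta=\beta^*$, existence fails.} Let $\xi=0$ and $f=\phi+\psi Y^*$, where $\psi_t=1/\log(2+t)$. The data are standard, because
\[
\E\int_0^TW|f^0|^2\ud C=\int_0^\infty\psi^2F\,\ud C<\infty ,
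\]
where the last integral is taken against the unstopped function $C$. Suppose that a solution $(Y,M)$ has one of the two norms finite. Then $\sup_tW_t|Y_t|^2$ is integrable; for the first norm this follows from \eqref{doob} and (A1). Hence $|WYY^*|=W^{1/2}|Y|$ has an integrable supremum. By \eqref{polar} and \eqref{phi},
\[
\ud(WYY^*)\doteq-G\tilde\eta\eta\,\psi\,\ud C,\qquad G\tilde\eta\eta\ge W_-/W\ge1/\rho(\Phi).
\]
Localizing and taking expectations gives $\int_0^\infty\psi F\,\ud C=\E\int_0^T\psi\,\ud C<\infty$. But this integral diverges.
\end{example}

Examples \ref{onejump} and \ref{below} prove that each of (a) and (b) implies (c) in Theorem \ref{range}. Both examples have an a.s.\ finite horizon.

\begin{remark}
The generator $\phi$ is optional, as \cite{PPS} permits. The threshold $\beta^*$ cannot be lowered by asking that $f$ be predictable in $(\omega,t)$. If $C_t=t$, then $\phi=y$ is already deterministic. Otherwise, let $(Y,M)$ be the non-zero solution above, let $h=\hat\ell Y$ with $\hat\ell=(1-\Phi)^{-1}$, and let $\bar h$ be the predictable projection of $h$. Put
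\[
Y^1=\hat\ell Y,\qquad M^1=\hat\ell\big(M-(h-\bar h)\cdot C\big),\qquad(Y^2,M^2)=(Y^1+Y,M^1+M).
\]
At the jumps of $C$ we have $Y=\pm\iota$, where $\iota=L_-\eta$ is predictable. Prescribe the four values
\[
f(\pm\hat\ell\iota,Z^1)=\hat\ell\bar h,\qquad f(\pm(\hat\ell+1)\iota,Z^2)=\hat\ell\bar h\pm\hat\ell\iota .
\]
They are $1$-Lipschitz for the norm $(y^2+c^2z^2)^{1/2}$. For equal signs this is \eqref{pyth}, and for opposite signs the distance in $y$ is at least $2\hat\ell\iota$. Extend $f$ by McShane's formula, that is, as the minimum over the four points of value plus distance. The result is predictable, and $|f^0|$ is at most a constant times $\iota$. For $\beta<\beta^*$ the data are standard, and $(Y^1,M^1)$ and $(Y^2,M^2)$ are distinct solutions with finite norms.
\end{remark}

\begin{remark}
There is no analogue of \eqref{Lp} for $p<2$, whatever the weight. Take $C=\mathbf 1_{[1,\infty)}$, a bounded centred $\xi$, the martingale $X^\circ=\xi\mathbf 1_{[1,\infty)}$ in its own filtration, and $f=|zc|/2$. Then $Y_0=\E[\xi^2]^{1/2}/2$, which is not bounded by a fixed multiple of $\E[|\xi|^p]^{1/p}$. See \cite{KP} for the difficulties that arise with Poisson jumps when $p<2$.
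\end{remark}

\subsubsection{Related literature}
The hypothesis of \cite[Theorem 3.5]{PPS} implies that, for some $0<\gamma<\delta\le\beta$,
\[
\frac9\delta+\frac{9\delta\,\e^{(\delta-\gamma)\Phi}}{\gamma(\delta-\gamma)}<\frac12 .
\]
The left side is at least $\max\{45/\beta,\,9\e\Phi\}$, which gives the restrictions quoted in the introduction.

The condition $\Delta A\le\Phi<1$ of \cite{PR} is the best possible one in terms of $\Delta A$ alone. It implies (A3), but (A3) allows $\Delta A$ to be unbounded. The one-jump examples of \cite[Section 3.3]{PPS} already indicated that $\theta$ is the relevant coefficient for generators in $Y_s$, and $\bar r$ for generators in $Y_{s-}$. Stochastic exponentials were used as weights in \cite{CE,B,PPS,PR,PST}. The idea of applying It\^o's formula and then optimizing a predictable parameter in Young's inequality is taken from Bandini \cite{B}; see also \cite[Section 3.6]{PPS}.

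In a Brownian filtration, Zhang, Li, Hu and Fan \cite{ZLHF} treat monotone generators and all $p>1$, which we do not. Their weight has a strict margin in the coefficient of $Z$. For linear scalar equations they observe that the weight without this margin controls the supremum of the moments, but not the moment of the supremum. This agrees with the role of class (D) in Theorem \ref{main}.

\subsection{A priori estimates}
In this subsection $Y=Y_0-(k+g)\cdot C+M$, where $M\in\Hl$, the processes $k$ and $g$ are progressively measurable, and $(|k|+|g|)\cdot C$ is finite. When $(|k|^2/\ell)\cdot C$ is finite, we put
\begin{equation}\label{R}
\ud R:=\frac{r|Y|^2+\bar r|Y_-|^2-|k|^2}{\ell}\,\ud C+\ud\langle M\rangle .
\end{equation}

\begin{lemma}\label{basic}
Let $\ell\ge0$ be any predictable process with $\ell\DC<1$ such that $a$ and $b$ in \eqref{ab} satisfy the hypotheses of Lemma \ref{energy}. If $(|k|^2/\ell)\cdot C$ is finite, then
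\[
\ud(W|Y|^2)\succeq G\,\ud R-W\big(2|Y||g|+|g|^2\DC\big)\ud C .
\]
\end{lemma}

\begin{proof}
On $\{\ell>0\}$ we have $1/\hat\ell+\DC=1/\ell$, and on $\{\ell=0\}$ we have $k=0$ a.e. So Young's inequality gives $2y^\top k+|k|^2\DC\le\hat\ell|y|^2+|k|^2/\ell$ for every $y$. Apply this with $y=Y+g\DC$, and write $h=k+g$ and $\Gamma=2Y^\top g+|g|^2\DC$. Since $|y|^2=|Y|^2+\Gamma\DC$,
\[
2Y^\top h+|h|^2\DC=2y^\top k+|k|^2\DC+\Gamma\le\hat\ell|Y|^2+\frac{|k|^2}\ell+(1+\hat\ell\DC)\Gamma .
\]
Insert this in Lemma \ref{energy} and use $G(1+\hat\ell\DC)\le W$.
\end{proof}

\begin{proposition}\label{apriori}
Let $\ell,W,\eps,V$ be as in Theorem \ref{main}. Suppose that
\[
|k|^2\le r|Y|^2+\bar r|Y_-|^2+\theta\tn M^2,\qquad Y\in\Df(V,\xi),\qquad\E\int_0^TV\frac{|g|^2}\eps\ud C<\infty .
\]
Then $R$ is non-decreasing, and
\[
V_t|Y_t|^2+\E\Big[\int_t^TV_-\,\ud R\,\Big|\,\G_t\Big]\le\E\Big[V_T|\xi|^2+\int_t^TV\frac{|g|^2}\eps\ud C\,\Big|\,\G_t\Big].
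\]
\end{proposition}

\begin{proof}
By \eqref{dom} and $\theta\le\ell$, the process $(|k|^2/\ell)\cdot C$ is finite and $R$ is non-decreasing. Let $D=\Ec(\eps\cdot C)$, so that
\[
\ud(V|Y|^2)=D_-\ud(W|Y|^2)+D_-W\eps|Y|^2\ud C .
\]
We have $g=0$ a.e.\ on $\{\eps=0\}$, and therefore
\[
\eps|Y|^2-2|Y||g|-|g|^2\DC\ge-(1+\eps\DC)|g|^2/\eps .
\]
Since $D_-G\ge V_-$ and $D_-(1+\eps\DC)=D$, Lemma \ref{basic} gives
\[
\ud(V|Y|^2)\succeq V_-\,\ud R-V\frac{|g|^2}\eps\ud C .
\]
Take conditional expectations along a sequence of bounded stopping times $\tau_j\uparrow\infty$ that reduces the local martingale. As $Y\in\Df(V,\xi)$, we have $V_{\tau_j}|Y_{\tau_j}|^2\to V_T|\xi|^2$ in $L^1$. The two integrals converge monotonically.
\end{proof}

\subsection{Proofs of the main theorems}
We first solve the equation when the critical weight is bounded.

\begin{lemma}\label{local}
Assume {\rm(A1)--(A3)}. Suppose that $W_T\le n$ for an integer $n$, and that $\xi$ and $\int_0^T|f^0|\ud C$ are square-integrable. Then \eqref{bsde} has a solution with $M\in\Hc$ and $\sup_t|Y_t|\in L^2$.
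\end{lemma}

\begin{proof}
We have $\kappa\cdot C\le n$. Hence $\ell\cdot C$ and $((r+\bar r)/\ell)\cdot C$ are at most $n$. Also $1-\ell\DC\ge W_-/W\ge1/n$.

Put $q=1-1/(2n)$. We mark with a prime the objects obtained from \eqref{ab}, \eqref{W} and \eqref{R} when $(\ell,r,\bar r)$ is replaced by $(\ell,r,\bar r)/q$. Then $b'=b$ and $\hat\ell'=\ell/(q-\ell\DC)\le2n\ell$. So $\kappa'\le2n\kappa$, and $1\le G'\le W'\le\e^{2n^2}$.

Let $\mathbb K$ be the Hilbert space of progressively measurable processes $k$ with
\[
\|k\|^2:=\E\int_0^TG'\frac{|k|^2}{\ell'}\ud C<\infty .
\]
For $k\in\mathbb K$, the Cauchy--Schwarz inequality gives $\int_0^T|k|\ud C\in L^2$. Hence
\[
Y^k_t:=\E\Big[\xi+\int_t^T(k+f^0)\ud C\,\Big|\,\G_t\Big]=Y^k_0-\int_0^t(k+f^0)\ud C+M^k_t,
\]
with $M^k\in\Hc$ and $\sup_t|Y^k_t|\in L^2$. By (A1), \eqref{dom} and $\theta\le\ell$, the process $\Psi(k):=f(Y^k,M^k)-f^0$ belongs to $\mathbb K$.

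Take two elements of $\mathbb K$, and denote differences by $\delta$. Lemma \ref{basic}, with $g=0$, gives $\ud(W'|\delta Y|^2)\succeq G'\ud R'$, where $R'$ is built from $(\delta Y,\delta k,\delta M)$. The process $W'|\delta Y|^2$ tends to zero and has an integrable supremum, and $R'$ has integrable variation. Therefore $\E\int_0^TG'\ud R'\le0$. Together with (A1) and \eqref{dom}, this gives
\[
\|\delta\Psi\|^2\le q\,\E\int_0^TG'\Big(\frac{r|\delta Y|^2+\bar r|\delta Y_-|^2}{\ell}\ud C+\ud\langle\delta M\rangle\Big)\le q\|\delta k\|^2 .
\]
So $\Psi$ has a fixed point $k$, and $(Y^k,M^k)$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: uniqueness.} Let $(\delta Y,\delta M)$ be the difference of two local solutions whose first components lie in $\Df(W,\xi)$. Let $k$ be the difference of the corresponding processes $f(Y,M)$. Proposition \ref{apriori}, with $g=0$ and $\eps=0$, gives $\delta Y=0$. Hence $\delta M=k\cdot C$. As $k$ need not be predictable, one more argument is needed. By (A1) and \eqref{dom},
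\[
\ud[\delta M]=|k|^2\DC\,\ud C\le\theta\DC\,\ud\langle\delta M\rangle .
\]
If $\delta M$ stopped at $\tau$ is square-integrable, this gives $\E\int_0^\tau(1-\theta\DC)\ud\langle\delta M\rangle\le0$. By (A3), $\delta M=0$.

\emph{Step 2: truncation.} For $n\ge2$, the time $S_n:=\inf\{t:V_t\ge n\}$ is predictable \cite[Proposition I.2.13]{JS}. Put $\chi^n_t:=\mathbf 1_{\{t<S_n\}}$ and $\xi^n:=\xi\mathbf 1_{\{S_n=\infty\}}$. The generator $\chi^nf$ has coefficients $\chi^n(r,\bar r,\theta)$, and its critical weight is $\Ec(\chi^n\kappa\cdot C)\le n$. Moreover,
\[
\Big(\int_0^T\chi^n|f^0|\ud C\Big)^2\le\zeta\int_0^T\chi^n\eps\,\ud C\le n\zeta .
\]
Lemma \ref{local} therefore gives a solution $(Y^n,M^n)$ for the data $(\xi^n,\chi^nf)$.

Since $Y^n_t=\E[\xi^n+\int_t^T\chi^nf(Y^n,M^n)\ud C|\G_t]$, we have $Y^n_t=0$ for $t\ge S_n$. Thus $M^n$ is constant after $S_n$. On $\{S_n<\infty\}$, its jump $\Delta M^n_{S_n}=-Y^n_{S_n-}$ is $\G_{S_n-}$-measurable. This jump is zero, because $S_n$ is predictable. So $Y^n$, $Y^n_-$ and $\tn{M^n}$ vanish a.e.\ on $\{\chi^n=0\}$, and
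\begin{equation}\label{trunc}
\chi^nf(Y^n,M^n)=\big(f(Y^n,M^n)-f^0\big)+\chi^nf^0 .
\end{equation}
Also $V|Y^n|^2\le n|Y^n|^2$, and it follows that $Y^n\in\Df(V,\xi^n)$.

\emph{Step 3: convergence.} Put
\[
\zeta_n:=V_T|\xi-\xi^n|^2+\int_0^T(1-\chi^n)V\frac{|f^0|^2}\eps\ud C\le\zeta .
\]
We have $S_n\uparrow\infty$. On $\{\xi\ne0\}$ we have $V_T<\infty$, so $S_n=\infty$ there for large $n$. Hence $\zeta_n\to0$ a.s.\ and in $L^1$. By \eqref{trunc}, Proposition \ref{apriori} applies to $Y^n$ with $g=\chi^nf^0$, and to $Y^j-Y^n$ with $g=(\chi^j-\chi^n)f^0$. For $j\ge n$ it gives
\[
V_t|Y^n_t|^2\le\E[\zeta|\G_t],\qquad V_t|Y^j_t-Y^n_t|^2\le\E[\zeta_n|\G_t].
\]
By Doob's maximal inequality, $V^{1/2}Y^n$ converges in probability, uniformly on $[0,\infty)$. Write the limit as $V^{1/2}Y$. Then $Y$ is adapted and c\`adl\`ag, and
\begin{equation}\label{lim}
V_t|Y_t|^2\le\E[\zeta|\G_t],\qquad V_t|Y_t-Y^n_t|^2\le\E[\zeta_n|\G_t].
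\end{equation}
The first bound shows that $V|Y|^2$ is of class (D). The second gives $\limsup_tV_t^{1/2}|Y_t-\xi|\le2\zeta_n^{1/2}$ for every $n$. So $Y\in\Df(V,\xi)\subset\Df(W,\xi)$.

\emph{Step 4: identification of the limit.} Choose bounded stopping times $\tau_j\uparrow\infty$ such that each $V_{\tau_j}$ is bounded, and fix $\tau=\tau_j$. Lemma \ref{local} gives a solution $(\bar Y,\bar M)$ with horizon $T\wedge\tau$, generator $f$ and terminal value $Y_\tau$. For large $n$ we have $\tau<S_n$. Then $(Y^n,M^n)$, stopped at $\tau$, solves the same equation with terminal value $Y^n_\tau$. By Proposition \ref{apriori} and \eqref{lim},
\[
\E|Y^n_{t\wedge\tau}-\bar Y_t|^2\le\E\big[W_\tau|Y^n_\tau-Y_\tau|^2\big]\le\E\zeta_n\longrightarrow0 .
\]
Hence $\bar Y=Y_{\cdot\wedge\tau}$. By Step 1, the martingales $\bar M$ obtained for different $j$ are consistent. They define $M\in\Hl$, and $(Y,M)$ is a local solution.

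Finally, \eqref{est} is Proposition \ref{apriori} with $k=f(Y,M)-f^0$ and $g=f^0$. Doob's inequality in $L^{p/2}$ then gives \eqref{Lp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
It remains to show that (c) implies (a) and (b). By continuity of $\beta^*$, there is $\gamma>1$ with $\gamma\Phi<1$ and $\beta':=\gamma\beta^*(\gamma\Phi)<\beta$. We keep $\alpha$ and $A$ as given, but apply Theorem \ref{main} with the larger coefficients $(\gamma^2\alpha^4,0,\gamma\alpha^2)$ in place of $(r,\bar r,\theta)$. For these, (A3) holds, $\ell=\gamma\alpha^2$, and
\[
W_t=\e^{2\gamma A^c_t}\prod_{s\le t}\rho(\gamma\Delta A_s).
\]
We have $2\gamma\le\beta'$, and Lemma \ref{const}(ii) gives $\rho(\gamma\Delta A)\le\varphi(\beta'\Delta A)$. Put $\delta:=(\beta-\beta')/(1+\beta'\Phi)$. For both choices of $\varphi$, we have $\varphi(\beta x)/\varphi(\beta'x)\ge1+\delta x$ on $[0,\Phi]$. Therefore
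\[
w^\beta=W\Ec(\eps\cdot C)\quad\text{for some predictable }\eps\ge\delta\alpha^2 .
\]
With this $\eps$ we have $V=w^\beta$ and $\E\zeta<\infty$. Let $(Y,M)$ be the local solution given by Theorem \ref{main}.

The process $k=f(Y,M)-f^0$ satisfies $|k|^2\le\alpha^4|Y|^2+\alpha^2\tn M^2$. Hence
\[
\ud R\ge(1-1/\gamma)\big(|Y|^2\ud A+\ud\langle M\rangle\big).
\]
As $w^\beta\le\e^{\beta\Phi}w^\beta_-$, Proposition \ref{apriori} gives $\|(Y,M)\|_\beta<\infty$. It follows that $M\in\Hc$ and $\E\int_0^Tw^\beta|f(Y,M)|^2\alpha^{-2}\ud C<\infty$, and so $\int_0^T|f(Y,M)|\ud C\in L^2$. Thus $(Y,M)$ solves \eqref{bsde}, and \eqref{doob} gives $\|(Y,M)\|_{\star,\beta}<\infty$.

Conversely, take any solution for which one of the two norms is finite. Then $\sup_tw^\beta_t|Y_t|^2$ is integrable, by \eqref{doob} in the case of the first norm. So $W|Y|^2$ is of class (D). On $\{A_T<\infty\}$ we have $W_T<\infty$ and $Y_t\to\xi$. On $\{A_T=\infty\}$ we have $\xi=0$ and $W_t/w^\beta_t\to0$. In both cases $W_t|Y_t-\xi|^2\to0$. Thus $Y\in\Df(W,\xi)$, and Theorem \ref{main} gives uniqueness.
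\end{proof}

\subsection{The case of a predictable generator}
When $f$ is predictable and depends on $Y$ only through $Y_-$, no smallness of $\theta$ is needed. This was known for deterministic $C$ \cite[Theorem 6.1]{CE}. It was also known for a random measure on a finite horizon, with constant coefficients and $\bar r(\DC)^2$ bounded away from $1$ \cite{B}. The process $b$ below is the limiting form of the one that appears in Bandini's proof. What is new here is the general setting, the pointwise hypothesis, wellposedness at the critical weight, and the optimality of that weight. The conditions (H5) and (H6) of \cite[Section 3.6]{PPS} are not needed.

\begin{theorem}\label{pred}
Assume {\rm(A1)} with $r=0$, {\rm(A2)}, and $\bar r(\DC)^2<1$. Assume that $f(Y,M)-f^0$ is predictable for all $(Y,M)$. Define $W$ by \eqref{W}, where now
\[
\ell:=\theta\vee\frac{\sqrt{\bar r}}{1-\sqrt{\bar r}\,\DC},\qquad\hat\ell:=\frac\ell{1+\ell\DC},\qquad a:=0,\qquad b:=\hat\ell+\frac{\bar r}\ell .
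\]
Then Theorem \ref{main} holds with these hypotheses in place of {\rm(A1)--(A3)}. Proposition \ref{sharp} also holds for this $W$, with a predictable $\phi$ that does not depend on $y$.
\end{theorem}

\begin{proof}
We have $\hat\ell^2\ge\bar r$, with equality on $\{\ell>\theta\}$, and $\hat\ell^2/\ell=\hat\ell(1-\hat\ell\DC)$. Hence $b\le2\ell$ and $1-b\DC\ge(1-\hat\ell\DC)^2>0$. The process $\ell\cdot C$ is finite by (A2). So Lemma \ref{energy} applies, with $G=W$. In the proof of Theorem \ref{main}, the processes denoted by $k$ are now predictable. Three points change.

\emph{Lemma \ref{basic}.} Let $k$ be predictable, and let $\ell\ge0$ be any predictable process for which $b$ satisfies the hypotheses of Lemma \ref{energy}. Since $Y+g\DC=Y_-+\Delta M-k\DC$,
\[
2Y^\top h+|h|^2\DC=2Y_-^\top k-|k|^2\DC+2k^\top\Delta M+\Gamma .
\]
The process $k\DC$ is predictable and locally bounded, so $k^\top\Delta M\,\ud C=\DC\,k^\top\ud M\doteq0$. Young's inequality gives $2Y_-^\top k-|k|^2\DC\le\hat\ell|Y_-|^2+|k|^2/\ell$, with equality for $k=\hat\ell Y_-$. The conclusion of Lemma \ref{basic} follows, and with it Proposition \ref{apriori}.

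\emph{Lemma \ref{local}.} Restrict $\mathbb K$ to predictable processes. We still have $\kappa\ge\hat\ell/(1-\hat\ell\DC)=\ell$ and $\kappa\ge\bar r/\ell$. Now $\hat\ell'=\ell/(q+\ell\DC)$, so $b'\le2b$ and $(b'-b)\DC\le1-q$. As $1-b\DC\ge1/n$, we get $1-b'\DC\ge1/(2n)$ and $\kappa'\le4n\kappa$. So $W'$ is bounded, and the rest of that proof is unchanged.

\emph{Step 1.} The local martingale $\delta M=k\cdot C$ is predictable and of finite variation, hence zero.

Steps 2--4 are unchanged.

For the optimality, keep $\eta=W^{-1/2}$ and define $\pi$ by $2\pi\eta\,\ud C=\ud\eta+\hat\ell\eta_-\ud C$. Then $2\pi\DC<1$ and
\[
4\pi(1-\pi\DC)=\frac{\hat\ell^2-\bar r}{\ell(1-b\DC)},
\]
so again $\pi\ge0$ and $\ell\pi=\theta\pi$. With $Y^*=\eta\sigma$ and $h^*=\hat\ell Y^*_-$, we find
\[
\ud Y^*+h^*\ud C=-2\eta\sigma_-(\ud J-\pi\,\ud C)=:\ud M^* .
\]
The equality case of Young's inequality gives $0=\ud(W|Y^*|^2)\doteq W\ud R$, where $R$ is built from $(Y^*,h^*,M^*)$ and is deterministic. So $R=0$, which yields \eqref{pyth}. The generator \eqref{phi} is now predictable, and the proof of Proposition \ref{sharp}(ii) applies as it stands.
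\end{proof}

\section{Applications}\label{s4}

Lipschitz conditions are often given in additive form. The critical weight is then simpler.

\begin{corollary}
In {\rm(A1)}, replace the Lipschitz bound by
\begin{multline*}
|f(t,y,\bar y,z,u)-f(t,y',\bar y',z',u')|\\
\le\lambda_1|y-y'|+\lambda_2|\bar y-\bar y'|+\lambda_3\big(\|(z-z')c_t\|^2+\tn{u-u'}_t^2\big)^{1/2},
\end{multline*}
where the $\lambda_i\ge0$ are predictable. Suppose that $(\lambda_1+\lambda_2+\lambda_3^2)\cdot C$ is finite and that $\lambda_2^2(\DC)^2+\lambda_3^2\DC<1$. Then Theorem \ref{main} applies with
\[
W_t=\exp\Big(\int_0^t(2\lambda_1+2\lambda_2+\lambda_3^2)\,\ud C^c\Big)\prod_{s\le t}\Bigg(\frac{1+\lambda_{1,s}\DC_s}{\sqrt{1-\lambda_{3,s}^2\DC_s}-\lambda_{2,s}\DC_s}\Bigg)^2 .
\]
\end{corollary}

\begin{proof}
Put $v=(1-\lambda_3^2\DC)^{1/2}$ and $m=v(v-\lambda_2\DC)/(1+\lambda_1\DC)\in(0,1]$. Let
\[
\theta=\lambda_1m+\lambda_2v+\lambda_3^2,\qquad r=\lambda_1\theta/m,\qquad\bar r=\lambda_2\theta/v .
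\]
The Cauchy--Schwarz inequality gives (A1). A direct computation gives
\[
1-\theta\DC=m,\qquad\theta^2-rm^2-\bar r=\theta\lambda_3^2(1-\lambda_2\DC/v)\ge0 .
\]
Hence $\sqrt{\bar r}\le\theta$ and $\sqrt r\le\theta/(1-\theta\DC)$, so (A2) and (A3) hold. The same two relations show that $\ell=\theta$, by the characterization of $\ell$ in the appendix. Therefore $a=(\theta+\lambda_1)/m$ and $b=\lambda_2/v$. Inserting these in \eqref{W} gives the formula.
\end{proof}

\begin{example}
For the extended Grigelionis martingales of \cite[Section 4]{PPS}, one has $C_t=\lambda^2(t+\#(\Theta\cap(0,t]))$ with $\Theta$ locally finite. The application of \cite[Theorem 3.5]{PPS} given there assumes that $\alpha^2$ is bounded by $1/(18\e\lambda^2)$. For the same equation, (A3) only asks that $\lambda^2\theta_t<1$ for $t\in\Theta$.

Similarly, take a discrete-time equation on a grid with steps $\DC_{t_i}$. If the generator is evaluated at $Y_{t_i}$, the only restriction on the steps is $\theta_{t_i}\DC_{t_i}<1$. If it is predictable and evaluated at $Y_{t_{i-1}}$, the only restriction is $\bar r_{t_i}(\DC_{t_i})^2<1$.
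\end{example}

\appendix
\section{Proof of Lemma \ref{const}}

(i) The function $x\mapsto x^2-r(1-x\DC)^2-\bar r$ is strictly increasing on $[0,1/\DC)$, where $1/0=\infty$. It is non-positive at $0$, and by (A3) it is positive near the right endpoint. Solving the quadratic shows that its zero $\ell_0$ in this interval is the fraction in \eqref{ell}. Thus $\ell$ is the least $x\in[\theta,1/\DC)$ at which the function is non-negative. This proves $\ell\DC<1$ and \eqref{slack}.

From \eqref{slack} we get $b\le\ell$ and $a\le2\ell(1-\ell\DC)^{-2}$. Since $\ell_0^2\le r+\bar r$, we have $\ell\le\sqrt2\,\alpha^2$, so $\ell\cdot C$ is finite. On a compact interval, $\ell\DC>1/2$ only finitely often. Hence $a\cdot C$ is finite as well.

(ii) For $\varphi(x)=1+x$, it suffices to note that $(\rho(x)-1)/x=1+(1-x)^{-1}$ is increasing. For $\varphi(x)=\e^x$, let $\Phi>0$ and $\beta=\beta^*(\Phi)\ge2$. Then
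\[
\rho(x)-\e^{\beta x}=\sum_{j\ge1}c_jx^j,\qquad c_1=2-\beta\le0,\qquad c_j=1-\beta^j/j!\quad(j\ge2).
\]
The sequence $\beta^j/j!$ is unimodal, exceeds $1$ at $j=2$, and tends to $0$. So there is $j_0$ such that $c_j\le0$ for $j<j_0$ and $c_j>0$ for $j\ge j_0$. Consequently $x^{-j_0}(\rho(x)-\e^{\beta x})$ is non-decreasing on $(0,1)$. It is non-positive at $x=\Phi$ by the definition of $\beta^*$, and hence on $(0,\Phi]$. \qed

\end{document}
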